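\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheoremstyle{slant}{\bigskipamount}{\bigskipamount}{\itshape}{}{\bfseries}{.}{ }{(\thmnumber{#2}) \thmname{#1}}
\newtheoremstyle{upright}{\bigskipamount}{\bigskipamount}{}{}{\bfseries}{.}{ }{(\thmnumber{#2}) \thmname{#1}}
\theoremstyle{slant}
\newtheorem{The}{Theorem}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{upright}
\newtheorem{Def}[The]{Definition}
\newtheorem{Exa}[The]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PG}{\tilde{\mathcal{P}}}
\newcommand{\JJ}{\mathfrak{J}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
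\newcommand{\fn}{\mathfrak{n}}
\newcommand{\SP}{\mathsf{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ac}{\mathrm{ac}}

\begin{document}

\begin{center}
{\Large Achronal localization from a conserved current without a decay assumption, and the role of the mass spectrum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Castrigiano, De Rosa and Moretti proved that the flux of a covariant conserved probability current is an achronal localization if the current decays like $|x|^{-N}$, $N>3$, outside the light cone. We determine the systems of real mass for which no such hypothesis is needed.

For a translation covariant causal current, with no assumption of smoothness or decay, the probability missing on a maximal achronal set is computed exactly from two operator valued measures on the lightlike hyperplanes. Their totals $E^\pm$ satisfy $\Pi_0\le E^\pm\le\Pi_0+\Pi_{\ac}$, where $\Pi_0$ and $\Pi_{\ac}$ project onto the kernel and the absolutely continuous subspace of the squared mass. For a system of real mass that carries a covariant current, every invariant operator between these bounds occurs. Hence all its covariant currents yield achronal localizations, and so representations of the causal logic, if and only if the mass spectrum is purely singular and there is no massless part. For arbitrary systems the decay exponent $N>2$ suffices and $N=2$ does not.
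\end{abstract}

\section{Introduction}

\hspace*{\parindent}\textbf{Achronal localization.} An achronal localization (AL) attaches a nonnegative operator $T(\Delta)$ to each achronal Borel set $\Delta$ of Minkowski spacetime, in such a way that $T$ is a normalized measure on each maximal achronal set. Castrigiano \cite{C24} introduced the notion and showed that normalization enforces causality. He also proved that AL are equivalent to representations of the causal logic of Ceg{\l}a and Jadczyk \cite{CJ77}.

\textbf{Localization from a current.} The natural candidate for $T$ is the flux of a conserved probability current $\JJ=(J_0,J)$. If $\Delta$ lies in the graph of the $1$-Lipschitz function $\tau$ and has the spatial projection $\varpi(\Delta)$, this means
\begin{equation}\label{flux}
\langle\phi,T(\Delta)\phi\rangle=\int_{\varpi(\Delta)}\big(J_0(\phi;\tau(x),x)-J(\phi;\tau(x),x)\nabla\tau(x)\big)\dd^3x .
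\end{equation}
De Rosa and Moretti \cite{DM24} treated smooth Cauchy surfaces. The general result is the main theorem of Castrigiano, De Rosa and Moretti \cite[(19)]{CDM25}. For a bounded $C^1$ covariant conserved probability current, \eqref{flux} defines a covariant AL provided that
\begin{equation}\label{decay}
J_0(\phi,\fx)\le C(1+|x|)^{-N}\quad\text{for }|x|\ge|x_0|
\end{equation}
with $N>3$. This estimate has to be checked for each current. It was derived by non-stationary phase for the massive scalar boson with a $C^4$ kernel \cite{CDM25} and later for the Dirac system \cite{CDM26}.

Some hypothesis is needed, since normalization fails for Weyl fermions, as announced in \cite[sec.\,8]{CDM25}. The picture of a massive particle as a timelike line suggests that positive mass should be enough. We show that this is true for singular mass spectrum and false for absolutely continuous mass spectrum.

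\textbf{Flux and radiation.} We assume only that the current is causal, conserved, normalized and translation covariant. The probability that leaves or enters spacetime at the speed of light is recorded by two operator valued measures $R^\pm$ on the set $\NN$ of lightlike hyperplanes. For every maximal achronal set $\Lambda$,
\[
T(\Lambda)=I-R^+(\text{hyperplanes below }\Lambda)-R^-(\text{hyperplanes above }\Lambda),
\]
see (\ref{DEF}). Thus $T$ is an AL exactly when both operators $E^\pm:=R^\pm(\NN)$ vanish.

\textbf{Mass spectrum.} Let $\Pi_0$ and $\Pi_{\ac}$ project onto the kernel and the absolutely continuous subspace of the squared mass $M^2$. Without any spectrum condition we prove in (\ref{BOUND}) that
\[
\Pi_0\le E^\pm\le\Pi_0+\Pi_{\ac}.
\]
For $M^2\ge0$ nothing more can be said. If the system has one covariant current, then every invariant operator between these bounds is the $E^+$ of a covariant current. If moreover $\Pi_0=0$, the whole measure $R^+$ can be prescribed, see (\ref{INV}).

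\textbf{Construction of achronal localization.} These facts give the main result (\ref{MAIN}). It replaces \eqref{decay} by necessary and sufficient conditions. For real mass it shows that \eqref{decay} can be deleted from \cite[(19)]{CDM25} precisely if $\Pi_0=\Pi_{\ac}=0$. This covers massive particles of any spin, countable sums of them, and singular continuous mass spectra. For general systems the critical exponent in \eqref{decay} is $2$, see (\ref{EXP}).

\textbf{Massive scalar boson and causal logic.} As an application, every causal kernel of the massive scalar boson, differentiable or not, gives a covariant representation of the causal logic (\ref{BOSON}).

\textbf{Tools.} In place of the divergence theorem of \cite{CDM25} we use the superposition principle \cite{AGS}. Its connection with relativistic causality was developed by Miller \cite{M21}. Describing the end of a causal curve by its chronological past goes back to \cite{GKP}. Sec.\,\ref{SMASS} uses covariant dilation \cite{Ca79} and the Putnam--Kato theorem. Sec.\,\ref{SINV} uses covariant measures on the Poincar\'e group, which are known for continuous mass spectrum from the work of Toller and Mazzucchi on quantum events and frames \cite{T99,Ma01}. Letting the Poincar\'e group act on worldlines in order to build a localization is done in \cite{C24} for timelike straight lines, following Doplicher, Regge and Singer.

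\section{Notations and notions}

\textbf{Spacetime.} As in \cite{CDM25} we write $\fx=(x_0,x)$, $\varpi(\fx)=x$, $\fa\cdot\fb=a_0b_0-ab$ and $\fa^{\cdot2}=\fa\cdot\fa$. The element $g=(\fa,A)$ of $\PG=\R^4\rtimes SL(2,\C)$ acts by $g\cdot\fx=\fa+A\cdot\fx$. The maximal achronal sets are the graphs $\Lambda=\{(\tau(x),x)\}$ of the $1$-Lipschitz functions $\tau:\R^3\to\R$. The achronal sets are their subsets.

\medskip\noindent
\textbf{Lightlike hyperplanes.} Put $\fn_\omega:=(1,\omega)$ for $\omega\in S^2$. We identify $(u,\omega)\in\NN:=\R\times S^2$ with the hyperplane $\{\fx:\fx\cdot\fn_\omega=u\}$. Then $\PG$ acts smoothly and transitively on $\NN$, and $\fa\cdot(u,\omega)=(u+\fa\cdot\fn_\omega,\omega)$. For $\Lambda=\operatorname{graph}\tau$ let
\[
b^+(\omega):=\inf_x\,(\tau(x)-\omega x),\qquad b^-(\omega):=\sup_x\,(\tau(x)-\omega x).
\]
The closed sets $\NN^+_\Lambda:=\{u\le b^+(\omega)\}$ and $\NN^-_\Lambda:=\{u\ge b^-(\omega)\}$ consist of the hyperplanes lying below and above $\Lambda$, respectively.

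\medskip\noindent
\textbf{Mass spectrum.} Representations are unitary and strongly continuous, and Hilbert spaces are separable. Let $W$ represent $\PG$ on $\HH$. Write $W(\fa)=\int\ee^{\ii\fa\cdot\fp}\dd\SP(\fp)$ and
\[
P_\mu:=\int p_\mu\dd\SP(\fp),\qquad M^2:=\int\fp^{\cdot2}\dd\SP(\fp).
\]
The system has \textbf{real mass} if $M^2\ge0$. This is assumed only where stated. The projections $\Pi_0$ onto $\ker M^2$ and $\Pi_{\ac}$ onto the absolutely continuous subspace of $M^2$ commute with $W$. Put $\HH_K:=\SP(K)\HH$. The union $\DD_c$ of the $\HH_K$ over all compact $K$ is a dense $W$-invariant subspace.

\medskip\noindent
\textbf{Operator measures.} A \textbf{POM} is a weakly $\sigma$-additive measure whose values are operators between $0$ and $I$. It is covariant under a representation $U$ if $U(g)Q(X)U(g)^{-1}=Q(g\cdot X)$. An \textbf{AL} is a map $T$ on the achronal Borel sets which on each maximal achronal $\Lambda$ is a POM with $T(\Lambda)=I$.

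A function of $\phi$ is \textbf{quadratic} if it is the diagonal of a Hermitian sesquilinear form. Let $\pi_\phi$ be Borel measures of mass at most $\|\phi\|^2$ on a manifold, with $\int f\dd\pi_\phi$ quadratic for all $f\in C_c^1$. By polarization, $\pi_\phi=\langle\phi,Q(\cdot)\phi\rangle$ for a unique POM $Q$.

The following standard averaging argument is used several times.

\begin{Lem}\label{AVE}
Let the Lie group $G$ act smoothly on a manifold $Y$, and let $Q$ be a covariant POM on $Y$. For Borel $X\subset Y$ one has $Q(X)=0$ if and only if $\{g:g^{-1}\cdot y\in X\}$ is Haar null for $Q$-almost every $y$. If the action is transitive and $Q\ne0$, the null sets of $Q$ are therefore the Lebesgue null sets.
\end{Lem}
\begin{proof}
By Tonelli's theorem,
\[
\int_G\langle\phi,Q(g\cdot X)\phi\rangle\dd g=\int_Y\operatorname{Haar}\{g:g^{-1}\cdot y\in X\}\dd\langle\phi,Q(y)\phi\rangle .
\]
By covariance the left integrand is continuous, and it vanishes for all $g,\phi$ exactly if $Q(X)=0$. For the last claim note that the orbit maps are surjective submersions.
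\end{proof}

\section{Causal currents and their worldlines}

The first definition collects the hypotheses of \cite[(19)]{CDM25} other than the decay.

\begin{Def}\label{REG}
A \textbf{regular current} assigns to each $\phi$ in a dense $W$-invariant subspace $\DD$ a real, bounded, divergence free $C^1$ field $\JJ(\phi,\cdot)$ with $\JJ(W(g)\phi,\fx)=A\cdot\JJ(\phi,g^{-1}\cdot\fx)$. Moreover $J_0(\phi;0,x)$ is nonnegative, is quadratic in $\phi$, and has integral $\|\phi\|^2$ over $\R^3$.
\end{Def}

We work in a wider class.

\begin{Def}\label{CUR}
A \textbf{causal current} assigns to each $\phi\in\HH$ an $\R^4$-valued Radon measure $\JJ^\phi=(J_0^\phi,J^\phi)$ on $\R^4$, such that $\int f\dd J^\phi_\mu$ is quadratic in $\phi$ for real $f\in C_c(\R^4)$ and
\begin{itemize}
\item[(i)] $J_0^\phi\ge eJ^\phi$ for all $e\in\R^3$ with $|e|\le1$,
\item[(ii)] $\sum_\mu\partial_\mu J_\mu^\phi=0$ in the sense of distributions,
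\item[(iii)] $J_0^\phi([a,b]\times\R^3)=(b-a)\|\phi\|^2$ for $a<b$,
\item[(iv)] $\JJ^{W(g)\phi}(g\cdot X)=A\cdot\JJ^\phi(X)$ for bounded Borel $X$ and all translations $g$.
\end{itemize}
It is \textbf{covariant} if (iv) holds for all $g=(\fa,A)\in\PG$.
\end{Def}

By (i) and (iii), $\int f\dd J_\mu^\phi=\langle\phi,J_\mu(f)\phi\rangle$ with operators satisfying
\begin{equation}\label{norm}
\|J_\mu(f)\|\le\int\sup_x|f(t,x)|\dd t .
\end{equation}
So $J_\mu(f)$ is also defined for Schwartz functions, and $\phi\mapsto\JJ^\phi$ is continuous in total variation on each slab $[a,b]\times\R^3$.

A regular current satisfies $J_0\ge|J|$ and has quadratic components \cite[(14),\,(17)]{CDM25}. Hence the measures $\JJ(\phi,\fx)\dd^4x$ obey (i)--(iv) and \eqref{norm} on $\DD$. By continuity, \emph{every regular current extends uniquely to a covariant causal current}.

\begin{Lem}\label{SMO}
Let $\JJ$ be a causal current and $K$ compact. There are bounded selfadjoint operators $j_\mu$ such that for $\phi\in\HH_K$ the measure $J_\mu^\phi$ has the smooth bounded density
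\[
J_\mu(\phi,\fx)=\langle W(-\fx)\phi,\,j_\mu W(-\fx)\phi\rangle .
\]
For every $\phi\in\HH$ the measure $\JJ^\phi$ is absolutely continuous.
\end{Lem}
\begin{proof}
For $f\in C_c^\infty(\R^4)$ and $\phi\in\HH_K$ put
\[
h(\fa):=\int f(\fx-\fa)\dd J_\mu^\phi(\fx)=\langle W(-\fa)\phi,J_\mu(f)W(-\fa)\phi\rangle .
\]
The generators are bounded on $\HH_K$. So $h$ extends to an entire function with $|h(z)|\le C\ee^{r|\operatorname{Im}z|}$, where $r$ depends only on $K$. By the Paley--Wiener--Schwartz theorem there is a real Schwartz function $k$, depending only on $K$, with $h(0)=\int kh$. Fubini's theorem turns this into
\[
\int f\dd J_\mu^\phi=\int f(\fx)\,\langle W(-\fx)\phi,J_\mu(k)W(-\fx)\phi\rangle\dd^4x .
\]
Take $j_\mu:=J_\mu(k)$. The last claim follows by approximation in total variation.
\end{proof}

A \textbf{worldline} is a $1$-Lipschitz map $\gamma:\R\to\R^3$, identified with its graph. With locally uniform convergence the worldlines form a Polish space $\Gamma$, on which $\PG$ acts continuously. A finite Borel measure $\eta$ on $\Gamma$ is a \textbf{worldline measure} for $\phi$ if
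\begin{equation}\label{super}
\int f\dd\JJ^\phi=\int_\Gamma\int_\R f(t,\gamma(t))\,(1,\dot\gamma(t))\dd t\dd\eta(\gamma)
\end{equation}
for all bounded Borel $f$ of compact support. Then $\eta(\Gamma)=\|\phi\|^2$. The inner integral is a line integral and does not depend on the parametrization. Hence the image $g\cdot\eta$ is a worldline measure for $W(g)\phi$ whenever (iv) holds for $g$.

\begin{Lem}\label{SUP}
For a causal current, every $\phi\in\HH$ has a worldline measure.
\end{Lem}
\begin{proof}
Let $\|\phi\|=1$. By (\ref{SMO}) and (i), $\JJ^\phi=(\rho,\rho v)\dd^4x$ with $\rho\ge0$ and a Borel field $v$, $|v|\le1$. For almost every $t$, $\rho(t,x)\dd^3x$ is a probability measure, and $\partial_t\rho+\operatorname{div}(\rho v)=0$.

The superposition principle \cite[Lemma 8.1.2, Theorem 8.2.1]{AGS} states that such a family has a narrowly continuous version $\mu_t$, and that on each compact time interval there is a probability measure on the absolutely continuous solutions of $\dot\gamma=v(t,\gamma)$ with marginals $\mu_t$. Glue the measures for the intervals $[n,n+1]$ by conditioning on the positions at integer times. The result is carried by $\Gamma$ and satisfies \eqref{super}.
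\end{proof}

Uniqueness of $\eta$ is not needed.

\section{Flux through a maximal achronal set and radiation}

Let $\JJ$ be a causal current. The goal of this section is the balance formula (\ref{DEF}). For $\Lambda=\operatorname{graph}\tau$ and $\gamma\in\Gamma$ consider the continuous nondecreasing function
\[
s_\gamma(t):=t-\tau(\gamma(t)).
\]

\begin{Pro}\label{FLUX}
There is a unique map $T$ on the achronal Borel sets, the \textbf{flux} of $\JJ$, such that
\[
\langle\phi,T(\Delta)\phi\rangle=\eta\{\gamma:\gamma\text{ meets }\Delta\}
\]
for all $\phi\in\HH$ and all (completed) worldline measures $\eta$ for $\phi$. It is a POM on each maximal achronal set. It is translation covariant, and covariant if $\JJ$ is. Formula \eqref{flux} holds whenever $\JJ^\phi$ has a continuous density.
\end{Pro}
\begin{proof}
Fix $\Lambda$. The zeros of $s_\gamma$ form a closed interval, possibly empty. By \eqref{super} its length has the $\eta$-integral $J_0^\phi(\Lambda)$, which is zero by (\ref{SMO}). So almost every $\gamma$ meets $\Lambda$ at most once, at the time $\inf\{t:s_\gamma(t)>0\}$, a Borel function of $\gamma$. Let $\pi_\phi$ be the distribution of the meeting point.

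For $f\in C_c^1(\R^4)$ integrate $\frac{\mathrm d}{\mathrm dt}f(t,\gamma(t))$ over $\{t:s_\gamma(t)>0\}$ and then with respect to $\eta$. Worldlines missing $\Lambda$ contribute zero, and one obtains
\begin{equation}\label{weak}
\int f\dd\pi_\phi=-\sum_\mu\int_{\{x_0>\tau(x)\}}\partial_\mu f\dd J_\mu^\phi .
\end{equation}
The right side is quadratic in $\phi$ and independent of $\eta$. So the $\pi_\phi$ define a POM on $\Lambda$. Since $\pi_\phi(\Delta)=\eta\{\gamma\text{ meets }\Delta\}$, its value at $\Delta$ does not depend on $\Lambda\supset\Delta$. Covariance follows on replacing $\eta$ by $g\cdot\eta$.

For a smooth divergence free field $(j_0,j)$, integration by parts gives
\[
-\sum_\mu\int_{\{x_0>\tau(x)\}}j_\mu\,\partial_\mu f\dd^4x=\int\big(f\,(j_0-j\nabla\tau)\big)(\tau(x),x)\dd^3x .
\]
By mollification this holds for continuous divergence free fields as well. With \eqref{weak} it yields \eqref{flux}.
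\end{proof}

Every worldline meets $\{x_0=t\}$. Hence
\begin{equation}\label{slice}
\int J_0(\phi;t,x)\dd^3x=\|\phi\|^2\qquad(\phi\in\DD_c,\ t\in\R).
\end{equation}
In view of (\ref{SMO}), \emph{every covariant causal current is a regular current on $\DD_c$}.

Say that $\gamma$ \textbf{escapes in the future} if the nondecreasing function $t-|\gamma(t)|$ has a finite limit $u$ as $t\to\infty$.

\begin{Lem}\label{HOR}
If $\gamma$ escapes in the future, then $\omega:=\lim_{t\to\infty}\gamma(t)/|\gamma(t)|$ exists, and for every $\Lambda$
\[
\lim_{t\to\infty}s_\gamma(t)=u-b^+(\omega).
\]
Otherwise $s_\gamma(t)\to\infty$. Escaping is $\PG$-invariant, and the \textbf{future horizon} $h^+(\gamma):=(u,\omega)\in\NN$ satisfies $h^+(g\cdot\gamma)=g\cdot h^+(\gamma)$.
\end{Lem}
\begin{proof}
If $\gamma$ does not escape, then $s_\gamma(t)\ge t-|\gamma(t)|-\tau(0)\to\infty$.

Let $\gamma$ escape. Then $|\gamma(t)|\to\infty$. Put $\omega_t:=\gamma(t)/|\gamma(t)|$. For $t<t'$ one has $t-\omega_{t'}\gamma(t)\le t'-|\gamma(t')|\le u$. So any limit point $\omega$ of $\omega_{t'}$ satisfies $t-\omega\gamma(t)\le u$ for all $t$. Therefore
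\[
0\le|\gamma(t)|(1-\omega\omega_t)\le u-(t-|\gamma(t)|)\to0,
\]
and $\omega_t\to\omega$. Also $s_\gamma(t)\le t-\omega\gamma(t)-b^+(\omega)\le u-b^+(\omega)$.

For the opposite inequality fix $r>0$. Once $|\gamma(t)|\ge r$, the Lipschitz property gives $s_\gamma(t)\ge t-|\gamma(t)|-(\tau(r\omega_t)-r)$. Thus $\lim s_\gamma\ge u-(\tau(r\omega)-r)$. For each $x$,
\[
\tau(r\omega)-r\le\tau(x)+|r\omega-x|-r\to\tau(x)-\omega x\qquad(r\to\infty).
\]
Hence $\lim s_\gamma\ge u-b^+(\omega)$.

Finally apply this to the cone $\tau(y)=x_0+|y-x|$, for which $b^+(\omega)=\fx\cdot\fn_\omega$. The point $\fx$ lies in the chronological past of $\gamma$ exactly if $\lim s_\gamma>0$. So this past is the half-space $\{\fx\cdot\fn_\omega<u\}$ if $\gamma$ escapes, and $\R^4$ otherwise. This description is Poincar\'e covariant.
\end{proof}

Escape in the past and the past horizon $h^-(\gamma)$ are defined by conjugating with the reflection $\fx\mapsto-\fx$. If $h^-(\gamma)=(u,\omega)$, then $t+|\gamma(t)|\to u$ and $s_\gamma(t)\to u-b^-(\omega)$ as $t\to-\infty$.

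\begin{The}\label{DEF}
There are unique POM $R^\pm$ on $\NN$ such that
\[
\langle\phi,R^\pm(X)\phi\rangle=\eta\{\gamma:h^\pm(\gamma)\text{ exists and lies in }X\}
\]
for all $\phi$ and all worldline measures $\eta$ for $\phi$. They are translation covariant, and covariant if $\JJ$ is. For every maximal achronal set $\Lambda$,
\begin{equation}\label{balance}
T(\Lambda)+R^+(\NN_\Lambda^+)+R^-(\NN_\Lambda^-)=I .
\end{equation}
\end{The}
\begin{proof}
Let $f\in C_c(\NN)$. By dominated convergence, the integral of $f\circ h^+$ over the escaping worldlines equals
\[
\lim_{t\to\infty}\int f\big(t-|x|,\,x/|x|\big)\dd\langle\phi,T(\{t\}\times\cdot\,)\phi\rangle(x).
\]
This is quadratic in $\phi$ and independent of $\eta$. So $R^+$ exists, and its covariance follows from (\ref{HOR}). The same holds for $R^-$.

A worldline misses $\Lambda$ exactly if $s_\gamma<0$ throughout or $s_\gamma>0$ throughout. By (\ref{HOR}) the first event implies $h^+(\gamma)\in\NN_\Lambda^+$, and it is implied by $h^+(\gamma)\in\{u<b^+(\omega)\}$. The set $\{u=b^+(\omega)\}$ meets each orbit of the time translations at most once, so it is $R^+$-null by (\ref{AVE}). Hence the first event has the measure $\langle\phi,R^+(\NN^+_\Lambda)\phi\rangle$. The second is treated by reflection.
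\end{proof}

We call $R^\pm$ the \textbf{radiation measures} and $E^\pm:=R^\pm(\NN)$ the \textbf{escape operators} of $\JJ$. If $\JJ$ is covariant, $E^\pm$ commute with $W$.

\begin{Cor}\label{AE}
Let $\JJ$ be covariant. If $\Lambda$ meets almost every lightlike line, then $T(\Lambda)=I$. If $E^+\ne0$ and $E^-\ne0$, the converse holds.
\end{Cor}
\begin{proof}
Both horizons of the line $\gamma(t)=a+t\omega$ equal $(-\omega a,\omega)$. By (\ref{HOR}), $\Lambda$ meets this line for almost all $(a,\omega)$ exactly if both sets $\NN^\pm_\Lambda$ are Lebesgue null. Apply (\ref{AVE}) and \eqref{balance}.
\end{proof}

This contains the normalization on lightlike hyperplanes, proved for particular currents in \cite{C17,C25}.

\section{Radiation and the mass spectrum}\label{SMASS}

This section proves the bounds (\ref{BOUND}). Positive, zero and imaginary mass each need their own argument. Only translation covariance of $\JJ$ is used.

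Let $R$ be a POM on $\NN$ which is covariant under the translations or under $\PG$. It has a \textbf{covariant dilation}, cf.\ \cite{Ca79}. This consists of a representation $\hat W$ of that group, a normalized covariant projection valued measure $\hat R$, and a bounded operator $\hat V$ with
\[
\hat VW(g)=\hat W(g)\hat V,\qquad R(X)=\hat V^*\hat R(X)\hat V .
\]
To construct it, take the Hausdorff completion of the simple functions $\NN\to\HH$ for the form $\langle1_X\phi,1_{X'}\phi'\rangle:=\langle\phi,R(X\cap X')\phi'\rangle$. Let $\hat R(X)$ multiply by $1_X$, and put $\hat W(g)1_X\phi:=1_{g\cdot X}W(g)\phi$ and $\hat V\phi:=1_\NN\phi$. Strong continuity of $\hat W$ is seen on the total set of vectors $(\int f\dd\hat R)\hat V\phi$, $f\in C_c(\NN)$.

\begin{Lem}\label{POS}
Let the Borel set $S\subset\R^4$ meet every lightlike line in a set of length zero. Then $E^\pm\SP(S)=0$. This applies to $S=\{\fp:\fp^{\cdot2}\in Z\}$ for every Lebesgue null Borel set $Z\subset\,]0,\infty[$.
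\end{Lem}
\begin{proof}
Dilate $R=R^\pm$ and put $U_s:=\int\ee^{\ii su}\dd\hat R(u,\omega)$. Translations do not change $\omega$. So the $\omega$-marginal of $\hat R$ commutes with the spectral measure $\hat\SP$ of $\hat W$, and it also commutes with $U_s$. Let $\mathsf G$ be the joint spectral measure of $(\fp,\omega)$ on $\R^4\times S^2$. Covariance of $\hat R$ gives
\[
U_s^{-1}\hat W(\fa)U_s=\int\ee^{\ii\fa\cdot(\fp-s\fn_\omega)}\dd\mathsf G(\fp,\omega).
\]
Thus $\mathsf G$ is covariant under $U$ for the flow $(\fp,\omega)\mapsto(\fp-s\fn_\omega,\omega)$. Each orbit spends time zero in $S\times S^2$. By (\ref{AVE}), $\hat\SP(S)=\mathsf G(S\times S^2)=0$. Therefore $E^\pm\SP(S)=\hat V^*\hat\SP(S)\hat V=0$.

Along a lightlike line, $(\fp+s\fn_\omega)^{\cdot2}=\fp^{\cdot2}+2s\,\fp\cdot\fn_\omega$ is affine in $s$. It is constant only if $\fp\cdot\fn_\omega=0$, and then $\fp^{\cdot2}\le0$. This proves the second claim.
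\end{proof}

\begin{Lem}\label{ZERO}
$E^\pm\Pi_0=\Pi_0$.
\end{Lem}
\begin{proof}
By (\ref{SMO}), $\phi\mapsto J_0(\phi,0)$ is a nonnegative quadratic function on $\DD_c$, bounded on the unit ball of each $\HH_K$. So there is a linear map $\iota$ from $\DD_c$ to a separable Hilbert space, bounded on each $\HH_K$, with $J_0(\phi,0)=\|\iota\phi\|^2$. The function $\psi_\phi(\fx):=\iota W(-\fx)\phi$ is smooth, and
\[
\|\psi_\phi\|^2=J_0(\phi,\cdot),\qquad\partial_0\psi_\phi=-\ii\psi_{P_0\phi},\qquad\partial_k\psi_\phi=\ii\psi_{P_k\phi}.
\]
By \eqref{slice}, $\psi_\phi$ and its first derivatives are square integrable at time $0$.

Let $\phi\in\DD_c\cap\ker M^2$. Then $\psi_\phi$ solves the wave equation, and we may argue componentwise in an orthonormal basis. Choose $\zeta\in C_c^\infty(\R^3)$ supported in the unit ball and equal to $1$ near $0$. Split $\psi_\phi$ into two solutions by multiplying its Cauchy data by $\zeta(x/r)$ and by $1-\zeta(x/r)$. The first vanishes for $|x|<|t|-r$ by Huygens' principle. The energy $\epsilon_r$ of the second tends to $0$ as $r\to\infty$. The energy inequality gives
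\[
\int_{|x|<|t|-r}J_0(P_0\phi;t,x)\dd^3x\le\epsilon_r\qquad\text{for all }t .
\]
A worldline that does not escape in the future lies in $\{|x|<t-r\}$ for all large $t$. By Fatou's lemma, these worldlines have measure at most $\epsilon_r$ in the state $P_0\phi$, hence measure zero. So $E^+P_0\phi=P_0\phi$, and likewise for $E^-$.

The orthogonal complement of these vectors $P_0\phi$ in $\ker M^2$ is $\SP(\{0\})\HH$. It is zero, because a translation invariant vector has constant density, which by \eqref{slice} forces it to vanish.
\end{proof}

\begin{Lem}\label{NEG}
If $W$ carries a causal current, then $\SP(\{\fp^{\cdot2}<0\})\le\Pi_{\ac}$.
\end{Lem}
\begin{proof}
We use the Putnam--Kato theorem \cite[Theorem XIII.28]{RS}. If $H,B$ are bounded and selfadjoint and $\ii[H,B]$ is semidefinite with trivial kernel, then $H$ is purely absolutely continuous.

Fix $\fq$ with $|q|>|q_0|$ and put $e:=q/|q|$. Let $K$ be the closed Euclidean ball of radius $\epsilon$ about $\fq$. It suffices to show that $M^2$ is absolutely continuous on $\HH_K$ for small $\epsilon$, since countably many such balls cover $\{\fp^{\cdot2}<0\}$. All operators below are compressed to $\HH_K$.

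(a) Put $\theta(x):=\epsilon^{-1}\arctan(\epsilon\,ex)$ and $w(x):=(1+\epsilon^2(ex)^2)^{-1}$, so that $\nabla\theta=we$. Let $B$ and $B_0$ be the integrals of $\theta$ and $w$ with respect to $T$ on $\{x_0=0\}$. Since $w>0$, the kernel of $B_0$ is trivial. Write $\|\phi\|_w^2:=\langle\phi,B_0\phi\rangle$. For a worldline measure $\eta$ of $\phi\in\HH_K$,
\[
\langle\phi,W(\fa)BW(-\fa)\phi\rangle=\int\theta(\gamma(a_0)-a)\dd\eta(\gamma).
\]
Take difference quotients at $\fa=0$ and use that $\gamma$ is $1$-Lipschitz. This gives
\[
\ii[P_k,B]=e_kB_0,\qquad -B_0\le B_1:=\ii[P_0,B]\le B_0 .
\]
In particular $|\langle\phi',B_1\phi\rangle|\le\|\phi'\|_w\|\phi\|_w$.

(b) From $w(y)\le2(1+\epsilon^2|x-y|^2)w(x)$ one gets
\[
\|W(\fb/\epsilon)\phi\|_w^2=\int w\big(\gamma(-b_0/\epsilon)+b/\epsilon\big)\dd\eta\le2\big(1+(|b_0|+|b|)^2\big)\|\phi\|_w^2 .
\]
Choose Schwartz functions $k_\mu$ with $\int k_\mu(\fb)\ee^{\ii\fb\cdot\fp}\dd^4b=p_\mu$ on the Euclidean unit ball. On $\HH_K$,
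\[
P_\mu-q_\mu=\epsilon\int k_\mu(\fb)\,\ee^{-\ii\fb\cdot\fq/\epsilon}\,W(\fb/\epsilon)\dd^4b .
\]
Hence $\|(P_\mu-q_\mu)\phi\|_w\le C\epsilon\|\phi\|_w$ with $C$ independent of $\epsilon$ and $\phi$.

(c) By (a) and (b),
\begin{align*}
\langle\phi,\ii[M^2,B]\phi\rangle&=2\operatorname{Re}\langle P_0\phi,B_1\phi\rangle-2\sum_{k=1}^3e_k\operatorname{Re}\langle P_k\phi,B_0\phi\rangle\\
&\le2\big(|q_0|-|q|+4C\epsilon\big)\|\phi\|_w^2 .
\end{align*}
For small $\epsilon$ the bracket is negative, and the Putnam--Kato theorem applies.
\end{proof}

\begin{The}\label{BOUND}
The escape operators of every causal current satisfy
\[
\Pi_0\le E^\pm\le\Pi_0+\Pi_{\ac}.
\]
\end{The}
\begin{proof}
One has $I-\Pi_0-\Pi_{\ac}=\SP(\{\fp^{\cdot2}\in Z\})$ for a Lebesgue null Borel set $Z\subset\R\setminus\{0\}$. By (\ref{NEG}) we may take $Z\subset\,]0,\infty[$. So $E^\pm$ vanishes on the range of this projection by (\ref{POS}). It is the identity on the range of $\Pi_0$ by (\ref{ZERO}). Since $0\le E^\pm\le I$, the claim follows.
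\end{proof}

\section{Currents with prescribed radiation}\label{SINV}

We now prove the converse (\ref{INV}) of these bounds. The idea is to move one fixed worldline by a random Poincar\'e transformation whose distribution depends covariantly on the state. The first lemma is the usual admissibility computation of wavelet theory, cf.\ \cite{F05}.

\begin{Lem}\label{ADM}
Let the Lie group $L$ act linearly on $Y=\R^d$, and properly on an open invariant subset $O$ of the dual space. Let $\kappa$ be a representation of $Y\rtimes L$ whose spectral measure for $Y$ is absolutely continuous and carried by $O$. Then $\kappa$ is contained in a countable multiple of the left regular representation.
\end{Lem}
\begin{proof}
Let $\nu_\phi$ be the scalar spectral measure of a vector $\phi$. The vectors $\xi$ with $\nu_\xi\le C\,1_K\dd p$ for some $C$ and some compact $K\subset O$ are dense. For such $\xi$ the density of $\nu_{\kappa(l)\xi}$ is at most $C|\det l|\,1_{l\cdot K}$, the determinant being taken on $Y$. Plancherel's theorem and the Cauchy--Schwarz inequality for spectral densities give
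\[
\int_Y|\langle\kappa(y)\kappa(l)\xi,\phi\rangle|^2\dd y\le(2\pi)^dC\,|\det l|\;\nu_\phi(l\cdot K).
\]
A left Haar measure of $Y\rtimes L$ is $|\det l|^{-1}\dd y\dd l$. For each $p$ the set $\{l:p\in l\cdot K\}$ lies in a left translate of the compact set $\{l:K\cap l\cdot K\ne\emptyset\}$. So $\int_L\nu_\phi(l\cdot K)\dd l\le C'\|\phi\|^2$.

Thus $V_\xi\phi:=\langle\kappa(\cdot)\xi,\phi\rangle$ defines a bounded intertwiner into $L^2(Y\rtimes L)$. For a dense sequence $(\xi_n)$ of such vectors and small $c_n>0$, the intertwiner $\phi\mapsto(c_nV_{\xi_n}\phi)_n$ is bounded and injective. The isometry in its polar decomposition is the required embedding.
\end{proof}

Let $\chi:=\{x_0=x_3\}\in\NN$, and let $\PG$ act on $L^2(\PG,\ell^2)$ by left translation.

\begin{Pro}\label{LIFT}
Let $\SP$ be carried by $\{\fp^{\cdot2}>0\}$.

\emph{(a)} If $\Pi_{\ac}=I$, there is an isometric intertwiner $V:\HH\to L^2(\PG,\ell^2)$.

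\emph{(b)} For every covariant POM $R$ on $\NN$ there is a bounded intertwiner $V:\HH\to L^2(\PG,\ell^2)$ with
\[
\langle\phi,R(X)\phi\rangle=\int_{\{g:\,g\cdot\chi\in X\}}\|(V\phi)(g)\|^2\dd g .
\]
\end{Pro}
\begin{proof}
(a) A Lebesgue null set $S\subset\{\fp^{\cdot2}>0\}$ meets the hyperboloid $\{\fp^{\cdot2}=c\}$ in a null set for almost every $c$. Since $\Pi_{\ac}=I$, the union of the exceptional hyperboloids is $\SP$-null. By (\ref{AVE}) for $SL(2,\C)$, $\SP(S)=0$. The action of $SL(2,\C)$ on $\{\fp^{\cdot2}>0\}$ is proper, so (\ref{ADM}) applies.

(b) Let $\fn:=(1,0,0,1)$, and let $L\subset SL(2,\C)$ be the triangular subgroup preserving $\R\fn$. The stabilizer of $\chi$ is $H=\chi\rtimes L$. By Mackey's imprimitivity theorem \cite[ch.\,6]{Fo}, the dilation $(\hat W,\hat R)$ is an induced representation $\operatorname{Ind}_H^{\PG}\kappa$ with its canonical projection valued measure. Split $\kappa=\kappa_0\oplus\kappa_1$, where $\kappa_0$ acts on the vectors fixed by the normal subgroup $\R\fn$.

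The representation of $\R^4\rtimes L$ induced by $\kappa_0$ is still trivial on the normal subgroup $\R\fn$. So its momentum spectrum lies in $\{\fp\cdot\fn=0\}\subset\{\fp^{\cdot2}\le0\}$. By induction in stages, the momentum spectrum of $\operatorname{Ind}_H^{\PG}\kappa_0$ lies in the Lorentz invariant set $\{\fp^{\cdot2}\le0\}$ too. Hence $\hat V$ maps into the space of $\operatorname{Ind}_H^{\PG}\kappa_1$.

The dual of $\chi$ is $\R^4/\R\fn$, and the spectral measure of $\kappa_1$ is carried by $O:=\{\fp+\R\fn:\fp\cdot\fn\ne0\}$. Each class in $O$ has exactly one representative with $\fp^{\cdot2}=1$. So $O$ is $L$-equivariantly diffeomorphic to the two-sheeted hyperboloid. There $L$ acts properly, and transitively on each sheet since $SL(2,\C)=L\,SU(2)$. By (\ref{AVE}) and (\ref{ADM}), $\kappa_1$ embeds into a countable multiple of the regular representation of $H$.

Inducing this embedding gives an isometric intertwiner into $L^2(\PG,\ell^2)$, which carries $\hat R(X)$ to multiplication by the indicator of $\{g:g\cdot\chi\in X\}$. Compose it with $\hat V$.
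\end{proof}

\begin{The}\label{INV}
Let $W$ have real mass and carry a covariant causal current. (The latter is automatic if $\Pi_{\ac}=I$.)

\emph{(a)} Let $D^+,D^-$ commute with each other and with $W$, and let $\Pi_0\le D^\pm\le\Pi_0+\Pi_{\ac}$. Then some covariant causal current has $E^\pm=D^\pm$.

\emph{(b)} If $\Pi_0=0$, every covariant POM on $\NN$ is the radiation measure $R^+$ of a covariant causal current.
\end{The}
\begin{proof}
For a bounded intertwiner $V:\HH\to L^2(\PG,\ell^2)$ and $\gamma\in\Gamma$, let $\eta_\phi$ be the image of $\|(V\phi)(g)\|^2\dd g$ under $g\mapsto g\cdot\gamma$. It is quadratic in $\phi$, and $\eta_{W(g)\phi}=g\cdot\eta_\phi$. Use it to define $\JJ^\phi_{V,\gamma}$ by \eqref{super}. This satisfies all conditions of a covariant causal current, except that $\|V\phi\|^2$ replaces $\|\phi\|^2$ in (\ref{CUR})(iii).

For $i,j\in\{0,1\}$ let $\gamma_{ij}(t)$ be $(0,0,it)$ for $t\ge0$ and $(0,0,jt)$ for $t\le0$. It escapes in the future exactly if $i=1$, and then $h^+(\gamma_{ij})=\chi$. It escapes in the past exactly if $j=1$.

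(a) Put $D_1^\pm:=D^\pm-\Pi_0$ and $D_0^\pm:=\Pi_{\ac}-D_1^\pm$. The four products $D_i^+D_j^-$ are nonnegative, commute with $W$, and sum to $\Pi_{\ac}$. Take $V$ from (\ref{LIFT})(a) for the subspace $\Pi_{\ac}\HH$, and set $V_{ij}:=V(D_i^+D_j^-)^{1/2}$. With the given current $\JJ$ define
\[
\tilde\JJ^\phi:=\JJ^{(I-\Pi_{\ac})\phi}+\sum_{i,j}\JJ^\phi_{V_{ij},\gamma_{ij}} .
\]
The first term is absent if $\Pi_{\ac}=I$. This is a covariant causal current, and worldline measures of the summands add up to one for the sum. By (\ref{BOUND}) the first term contributes $\Pi_0$ to either escape operator. The other terms contribute $D_1^\pm$.

(b) Let $R$ be given. Then $D:=R(\NN)$ commutes with $W$. Take $V$ from (\ref{LIFT})(b), so that $V^*V=D$. By (a) there is a covariant current $\tilde\JJ$ with $E^\pm=0$. The covariant causal current
\[
\phi\mapsto\JJ^\phi_{V,\gamma_{10}}+\tilde\JJ^{(I-D)^{1/2}\phi}
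\]
has $R^+=R$, because $h^+(g\cdot\gamma_{10})=g\cdot\chi$.
\end{proof}

\section{Achronal localization out of a conserved current}

We can now state the main result. Let $\Sigma_t:=\{\fx:x_0=t,\ |t|<|x|<|t|+1\}$.

\begin{The}\label{MAIN}
Let $W$ be any representation of $\PG$ and $\JJ$ a causal current, for instance a regular one. Let $T$ be its flux, which is given by \eqref{flux} and is covariant if $\JJ$ is.

\emph{(a)} The following are equivalent.
\begin{itemize}
\item[\emph{(i)}] $T$ is an AL.
\item[\emph{(ii)}] $T(\{x_0=|x|\})=T(\{x_0=-|x|\})=I$.
\item[\emph{(iii)}] $E^+=E^-=0$.
\item[\emph{(iv)}] $\langle\phi,T(\Sigma_t)\phi\rangle\to0$ as $|t|\to\infty$, for all $\phi$ in a dense set.
\end{itemize}

\emph{(b)} These conditions hold if $M^2$ has purely singular spectrum and trivial kernel. They fail if $\ker M^2\ne\{0\}$.

\emph{(c)} Let $W$ have real mass and carry a regular current. Then the flux of every regular current for $W$ is an AL if and only if $M^2$ has purely singular spectrum and trivial kernel.
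\end{The}
\begin{proof}
(a) Clearly (i) implies (ii), and (iii) implies (i) by \eqref{balance}. For the future cone $b^+=0$ and $b^-=\infty$. So (ii) gives $R^+(\{u\le0\})=0$. Countably many time translates of this set cover $\NN$, whence $E^+=0$. The past cone gives $E^-=0$. Thus (ii) implies (iii).

Under (iii), almost every worldline satisfies $|t|-|\gamma(t)|\to\infty$ as $|t|\to\infty$, and (iv) follows by dominated convergence. Conversely, a worldline with future horizon in $\{-1<u<0\}$ meets $\Sigma_t$ for all large $t$. By Fatou's lemma, (iv) gives $R^+(\{-1<u<0\})=0$, and so $E^+=0$ by time translation. The past is analogous.

(b) This follows from (\ref{BOUND}).

(c) Sufficiency is contained in (b). If $\Pi_0+\Pi_{\ac}\ne0$, then (\ref{INV})(a) provides a covariant causal current with $E^\pm=\Pi_0+\Pi_{\ac}$. It is regular on $\DD_c$, and by (a) its flux is not an AL.
\end{proof}

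If in (c) one has $\Pi_0=0$ and $\Pi_{\ac}\ne0$, then (\ref{INV})(a) also provides a current with $E^\pm=0$. In that case no condition on $W$ alone decides whether a given flux is an AL.

\begin{Cor}\label{EXP}
The flux of a regular current is a covariant AL if, for each $\phi\in\DD$, \eqref{decay} holds with some $N>2$. This is false for $N=2$.
\end{Cor}
\begin{proof}
The volume of $\Sigma_t$ is $O(t^2)$, so $N>2$ gives (\ref{MAIN})(a)(iv).

For $N=2$ take the Weyl equation $\partial_0\psi+\sigma\nabla\psi=0$ with its current $(\psi^*\psi,\psi^*\sigma\psi)$. Let $\DD$ consist of the solutions with data in $C_c^\infty(\R^3,\C^2)$. It is Poincar\'e invariant by finite propagation speed. Such a solution vanishes for $|x|>|x_0|+r$ with some $r$, and $|\psi|\le C(1+|x_0|)^{-1}$ by Kirchhoff's formula. So the current is regular and satisfies \eqref{decay} with $N=2$. But $M^2=0$, and hence $E^\pm=I$.
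\end{proof}

\begin{Exa}
A simple model shows that positive energy and a mass gap do not suffice. Restrict the Weyl system to positive energy, and take the tensor product with a scalar boson of mass $m>0$. The product has positive energy and $M^2\ge m^2$. The operators $J_\mu(f)\otimes I$, formed from the Weyl current, define a covariant causal current with $E^\pm=I$. The system is massive, but the current follows its massless constituent.
\end{Exa}

\section{Representations of the causal logic and the massive scalar boson}

For an achronal Borel set $\Delta$ let $\Delta^\sim$ be its causal completion. By \cite{C24}, see also \cite[(27)]{CDM25}, the relation $F(\Delta^\sim)=T(\Delta)$ is a bijection between the AL $T$ and the representations $F$ of the causal logic (RCL), and it preserves covariance. With (\ref{MAIN})(b) this gives

\begin{Cor}\label{RCL}
Let $M^2$ have purely singular spectrum and trivial kernel. This holds, for instance, if $W$ is a finite or countable direct sum of irreducible representations of positive mass and arbitrary spin. Then each regular current determines a unique covariant RCL $F$ such that $\langle\phi,F(\Delta^\sim)\phi\rangle$ equals the right side of \eqref{flux} for all $\phi\in\DD$.
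\end{Cor}

For the scalar boson of mass $m>0$ put $\epsilon(p):=\sqrt{m^2+p^2}$, $\fp:=(\epsilon(p),p)$ and $\mathfrak k:=(\epsilon(k),k)$. The currents of \cite{GGP67} are, for $\phi\in C_c^\infty(\R^3)$,
\[
\JJ(\phi,\fx)=(2\pi)^{-3}\iint\frac{(\mathfrak k+\fp)\,g(\mathfrak k\cdot\fp)}{2\sqrt{\epsilon(k)\epsilon(p)}}\;\ee^{\ii(\mathfrak k-\fp)\cdot\fx}\,\overline{\phi(k)}\phi(p)\dd^3k\dd^3p .
\]
Here $g:[m^2,\infty[\,\to\R$ is continuous with $g(m^2)=1$. The kernel is \textbf{causal} if $(\epsilon(k)+\epsilon(p))\,g(\mathfrak k\cdot\fp)$ is positive definite. In that case the current is regular \cite[sec.\,6]{CDM25}. Since $M^2=m^2I$, (\ref{RCL}) applies.

\begin{The}\label{BOSON}
Every causal kernel determines by \eqref{flux} a covariant AL, and hence a covariant RCL, of the massive scalar boson.
\end{The}

In \cite[(24),\,(28)]{CDM25} this is proved for $g\in C^4$, which is a true restriction. The functions $g_r(t)=(2m^2)^r(m^2+t)^{-r}$, $r\ge3/2$, give causal kernels \cite[sec.\,6]{CDM25}. So does the uniformly convergent convex combination $\sum_{n\ge1}2^{-n}g_{2^n}$. As $g_r'(m^2)=-r/(2m^2)$, it has no finite derivative at $m^2$.

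\section{Final comments}

The source of the dichotomy is visible in the proof of (\ref{POS}). A covariant arrival time at lightlike infinity is conjugate to shifts of the momentum along a lightlike line. For timelike momenta such a shift changes the mass, so radiation needs absolutely continuous mass spectrum. By (\ref{INV}) this is the only obstruction in the massive case.

Parts (a) and (b) of (\ref{MAIN}) do not use Lorentz covariance. They therefore also apply to each member of the stress-energy family in \cite{DM24,CDM25}. Neither these currents nor the Dirac current of \cite{CDM26} need a decay estimate.

Two questions about the converse are not settled here. The first concerns the assumption of real mass in (\ref{MAIN})(c). One may apply (\ref{INV}) on the subspace where $M^2\ge0$ and keep the given current on its complement. So the only open case is that $\Pi_0=0$ while the absolutely continuous part is nonzero and has purely imaginary mass. The second concerns pairs of escape operators. For real mass, (\ref{BOUND}) and (\ref{INV}) determine the possible $E^+$, the possible $E^-$ and the possible commuting pairs. We do not know which noncommuting pairs occur.

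\end{document}
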